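\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The wet part and the discrepancy of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We place $n$ points in the three-dimensional cube so that every convex
set receives its share of them up to an error $O(\sqrt n)$. This matches
Schmidt's lower bound from 1975. In the plane, we reduce the logarithmic
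factor in Beck's upper bound.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $X$ be a set of $n$ points in $[0,1]^d$, $d\ge2$. The \emph{isotropic
discrepancy} of $X$ is
\[ \disc X=\sup\bigl\{\,\bigl||X\cap K|-n\vol K\bigr| :
   K\subseteq[0,1]^d \text{ convex}\,\bigr\}, \]
and $\disc_d(n)$ is its infimum over all $n$-point sets. There is a simple
obstruction to small discrepancy. The \emph{wet part} $K_t$ of a convex
body $K$ is the union of its caps of volume at most
$t\vol K$~\cite{BL}. When $t$ is somewhat below $1/n$, most of these caps
can be cut off without losing a point of $X$. For a ball, $\vol K_t$ has
order $t^{2/(d+1)}$, and this gives Schmidt's bound:

\begin{theorem}[\cite{Schmidt}]\label{th:S}
For every $d\ge2$ there is $c_d>0$ such that
\[ \disc_d(n)\ge c_d\, n^{(d-1)/(d+1)}\qquad\text{for all } n. \]
\end{theorem}

Stute~\cite{Stute} showed that for $d\ge3$ independent uniform points
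attain this bound up to a power of $\log n$. For $d\ge4$ they attain it up
to a constant, see~\cite{KDR}. For $d=3$, Stute's bound is
$O(\sqrt n\log^{3/2}n)$, and standard chaining with Bronshtein's entropy
estimate~\cite{Br} gives $O(\sqrt n\log n)$. Here independent points
cannot remove the logarithm: Dudley~\cite{Dudley} proved that their
discrepancy is at least $\sqrt n(\log n)^{1/2-o(1)}$. For $d=2$,
Beck~\cite{Beck} obtained $O(n^{1/3}\log^4n)$ by a semi-random
construction. To our knowledge these are the best bounds so far, and the
sharpness of Theorem~\ref{th:S} has remained open in dimensions two and
three. See~\cite{Mat} for background.

\subsection{Results in dimensions two and three}

Our main result settles the three-dimensional problem.

\begin{theorem}\label{th:main}
There is a constant $C$ such that $\disc_3(n)\le C\sqrt n$ for all $n$.
\end{theorem}

Thus Theorem~\ref{th:S} is sharp for every $d\ge3$. In the plane we narrow
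the gap, but do not close it.

\begin{theorem}\label{th:plane}
There is a constant $C$ such that $\disc_2(n)\le Cn^{1/3}\log^{4/3}n$ for
all $n\ge2$.
\end{theorem}

Our proof has a parallel in the work of B\'ar\'any, Fradelizi, Goaoc, Hubard and
Rote~\cite{BFGHR}. They control a random sample from an \emph{arbitrary}
measure by giving up the wet part and treating the rest by an
$\eps$-net argument. They also design a measure, one scale at a time, on
which the logarithmic loss in that argument really occurs. Our construction
has the opposite purpose. We design a measure, one scale at a
time, which convex sets cannot tell from volume, and which can be sampled
with an error no larger than the contribution of the wet part.

\subsection{Consequences for numerical integration}

A function is \emph{quasiconcave} if its superlevel sets are convex. For
such functions we obtain the optimal order of the integration error.

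\begin{theorem}\label{th:int}
Let $K\subset\R^3$ be a convex body of volume one. For every $n$ there is
an $n$-point set $X\subset K$ such that every quasiconcave
$g\colon K\to[0,1]$ satisfies
\[ \Bigl|\frac1n\sum_{x\in X}g(x)-\int_Kg\Bigr|\le\frac C{\sqrt n}. \]
Every rule that uses $n$ fixed nodes has worst-case error at least
$c/\sqrt n$ on this class. The constants $c,C>0$ are absolute.
\end{theorem}

Indeed, by John's theorem an affine image of $K$ fills a constant fraction
of the unit cube. We restrict to it a set from Theorem~\ref{th:main} of
the appropriate size, and add or delete $O(\sqrt n)$ points so that $n$
remain. Integration over the superlevel sets of $g$ gives the upper bound.
For the lower bound, we apply Section~\ref{s:lower} in a parallelepiped
that fills a constant fraction of $K$.

\bigskip

Section~\ref{s:versus} explains why the construction needs both randomness
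and lattices. Theorem~\ref{th:main} is proved in Section~\ref{s:main}, and
Theorem~\ref{th:plane} in Section~\ref{s:plane}.

\section{Wet part: random samples versus lattices}\label{s:versus}

\subsection{Empty caps}\label{s:lower}

The empty-halfspace argument of~\cite{BL,BFGHR} applies to any $n$-point
set $X\subset[0,1]^d$ if we move the body at random, as is done for
lattices in~\cite{BM}. Let $K$ be the ball of radius $1/4$ around the
origin, let $v$ be uniform in $[1/4,3/4]^d$, and let $t=2^{-d-1}/n$. A cap
of volume at most $t$, translated by $v$, meets $X$ with probability at
most $2^dnt=1/2$. So for each $x\in K_t$, the point $x+v$ lies outside
$\conv(X\cap(K+v))$ with probability at least $1/2$. For some $v$, this
convex hull and $K+v$ differ in volume by at least $\frac12\vol K_t$,
although they contain the same points of $X$. This proves
Theorem~\ref{th:S}.

\subsection{A sequence of layers}

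The remainder of this section is motivation and is not used in the proofs.
In $\R^3$, the wet part of a ball at $t=s^2/n$ is a layer of thickness
about $s/\sqrt n$. It has room for about $\sqrt n/s$ disjoint caps. For
independent points, each cap has an error of order $s$, and by cutting off
the caps with an error of one sign we gain about $\sqrt n$. This gain does
not decay with $s$, and so the dyadic values of $s$ together produce a
logarithm.

A lattice is far more accurate on a typical cap, but it fails on caps
parallel to a dense lattice plane. One can scatter these bad directions by
using different lattices in different cells. However, the thick layers
then call for large cells, and the thin layers call for small ones.

We therefore start with blurred lattices in large cells. At each step we
halve the blur, and we perturb the lattices in slightly smaller cells by
an amount comparable to the blur. Near the cell walls the process stops
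and the blur stays. Such places cause sampling noise, but they occupy only
a small part of every convex surface.

\subsection{Open questions}

We do not know whether $\disc_2(n)/n^{1/3}$ is bounded. In the plane the
sampling noise grows like a power of $s$, and the proof of
Theorem~\ref{th:main} does not carry over. It would also be interesting to
have an explicit set in Theorem~\ref{th:main}. Our construction is random,
and its constant is very large.

\section{Proof of Theorem~\ref{th:main}}\label{s:main}

We may assume that $n$ is large. Put
\[ L=n^{1/12},\qquad R=L^4,\qquad \delta=L^{-2},\qquad \theta=L^{-3},
   \qquad \eps=10^{-4}. \]
We work in the cube $[0,R]^3$, which has volume $n$, and we aim at an
error $O(L^6)$. For orientation, a cap of volume one in a ball of radius
$R$ has width about $L$, height about $\delta$, and angular size about
$\theta$. The corresponding wet part has volume about $R^2\delta=L^6$.

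We write $a\lesssim b$ for $a=O(b)$ with an absolute constant, and
$\ee(t)=\exp(2\pi\mathrm it)$. We use the Chernoff bound in the following
form: if $Y$ is a sum of independent variables with values in $[0,b]$,
then
\begin{equation}\label{eq:chernoff}
\Pr[\,Y>2\E Y+ba\,]\le e^{-a}.
\end{equation}
We also use Blichfeldt's inequality~\cite{Bl}: if the integer points of a
convex body in $\R^3$ of volume $V$ are not coplanar, then their number is
at most $6V+3\le24V$.

\subsection{From convex sets to graphs}\label{s:graphs}

By approximation from inside, it suffices to treat compact convex sets
$K$. For every vector $v\ne0$,
\[ \one_K=\one_{K+\R_+v}+\one_{K-\R_+v}-\one_{K+\R v}, \]
as one checks on each line parallel to $v$. Applying this to the three
coordinate vectors, we write $\one_K$ as a signed sum of the indicators of
$27$ closed convex sets, each invariant under adding some orthant. Choose
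orthonormal coordinates $(x,y)\in\R^2\times\R$ whose $y$-axis is the
diagonal of that orthant. The set is then either $\R^3$ or an epigraph
\[ U_f=\{(x,y):y\ge f(x)\}, \]
where $f$ belongs to the class $\ff$ of convex $2$-Lipschitz functions on
$\R^2$. Our construction will not depend on the orthant. All statements
about $\ff$ are meant for all eight coordinate systems.

Let $z_f(x)=(x,f(x))$. Let $\sigma$ be area on the disc
$D=\{|x|\le3R\}$, divided by $R^2$. We write $\Delta_f(x,\rho)$ for the
diameter of the set of all subgradients of $f$ at points within distance
$\rho$ of $x$. We ignore the null set where $f$ is not differentiable.

\begin{lemma}\label{l:osc}
For $f\in\ff$ and $0<\rho\le R$, we have
$\int\Delta_f(x,\rho)\,d\sigma(x)\lesssim\rho/R$.
\end{lemma}

\begin{proof}
Let a bar denote averaging over discs of radius $4\rho$. After subtracting
the tangent at $x$, the function $f$ is nonnegative and subharmonic. Hence
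it is at most $4(\bar f(x)-f(x))$ within distance $2\rho$ of $x$. By
convexity, $\Delta_f(x,\rho)\le8(\bar f(x)-f(x))/\rho$. Take a smooth
$\psi\ge\one_D$, supported in $|x|\le4R$, with second derivatives
$O(R^{-2})$. Then
\[ \int_D(\bar f-f)\le\int\psi(\bar f-f)=\int(f-f(0))(\bar\psi-\psi)
   \lesssim\rho^2R.\qedhere \]
\end{proof}

Bronshtein's theorem~\cite{Br} states that for $0<\eta\le R$, the class
$\{f\in\ff:|f(0)|\le8R\}$ has a subset $\nn_\eta$ that is $\eta$-dense in
the uniform norm on $|x|\le4R$ and satisfies
\begin{equation}\label{eq:net}
\log|\nn_\eta|\lesssim R/\eta.
\end{equation}
For functions of one variable, the bound is $\sqrt{R/\eta}$.

\subsection{The construction}\label{s:construction}

Define $I$ by $1\le2^I\delta<2$. For each \emph{level} $i=0,\dots,I$, put
\[ r_i=2^i\delta,\qquad k_i=2^{\eps i},\qquad \lambda_i=k_iL,\qquad
   \ell_i=k_i^2L. \]
The \emph{wall} $\Sigma_i$ is the union of the spheres of radius $\ell_i$
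with centers in $\ell_i\Z^3$. The \emph{cells} of level $i$ are the
components of $\R^3\setminus\Sigma_i$. The corresponding open balls cover
$\R^3$, so each cell has diameter at most $2\ell_i$. Cells of different
levels need not be nested. Let $\Omega$ be the union of the cells of level
$I$ that meet $[0,R]^3$. It lies within distance $2R$ of the origin.

The walls are curved so that a convex surface cannot follow them:

\begin{lemma}\label{l:wall}
For $f\in\ff$, we have
$\sigma\{x:\dist(z_f(x),\Sigma_i)\le400\lambda_i\}\lesssim1/k_i$.
\end{lemma}

\begin{proof}
Cover $D$ by a grid of squares of side $\ell_i$. By Lemma~\ref{l:osc}, the
squares on which $\nabla f$ varies by more than $1/k_i$ have total measure
$O(k_i\ell_i/R)=O(1/k_i)$. Over any other square, the graph is within
$O(\lambda_i)$ of a plane, and it comes near only $O(1)$ of the spheres.
The $O(\lambda_i)$-neighborhood of such a sphere meets a plane in area
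$O(\lambda_i\ell_i)=O(\ell_i^2/k_i)$.
\end{proof}

For each cell $Q$ of each level, fix a point $c_Q\in Q$ and choose an
independent random matrix $B_Q$. At level $I$, it is a uniform rotation.
At level $i<I$, its entries are independent and uniform in
$[-\alpha_i,\alpha_i]$, where
\[ \alpha_i=r_i/\ell_i=2^{(1-2\eps)i}\theta. \]
If $Q_j$ is the cell of level $j$ that contains $z$, we set
\[ \Phi_i(z)=\sum_{j=i}^IB_{Q_j}(z-c_{Q_j}),\qquad
   J_i(z)=\sum_{j=i}^IB_{Q_j}. \]
Away from $\Sigma_i\cup\dots\cup\Sigma_I$, the map $\Phi_i$ is locally
affine, and its derivative $J_i$ is within $O(1/L)$ of a rotation.
Moreover, $|\Phi_i-\Phi_j|\lesssim r_j$ for $i\le j$.

Take smooth functions $0\le\chi_j\le1$ that vanish within distance
$100\lambda_j$ of $\Sigma_j$, equal $1$ beyond distance $200\lambda_j$,
and have $q$-th derivatives $O_q(\lambda_j^{-q})$. Put
\[ H_i=\one_\Omega\prod_{j=i}^I\chi_j,\qquad H_{-1}=0,\qquad
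   H_{I+1}=\one_\Omega. \]
These functions increase with $i$. For $0\le i\le I$, the function $H_i$
is smooth, and its $q$-th derivatives are $O_q(\lambda_i^{-q})$ because
the $\lambda_j$ grow geometrically.

Fix a smooth even probability density $\phi$ supported in the unit ball,
and let $\phi_r(z)=r^{-3}\phi(z/r)$. The blurred lattice of level $i$ is
\[ \gamma_i(z)=\sum_{p\in\Z^3}\phi_{r_i}(\Phi_i(z)-p)
   =\sum_{m\in\Z^3}\hat\phi(r_im)\,\ee(m\cdot\Phi_i(z)), \]
and we put $\gamma_{I+1}=1$. Our measure, which we identify with its
density, is
\begin{equation}\label{eq:nu}
\nu=\sum_{i=0}^{I+1}(H_i-H_{i-1})\gamma_i\ \ge0.
\end{equation}
Summation by parts gives
\begin{equation}\label{eq:fourier}
\nu-\one_\Omega=\sum_{i=0}^IH_i(\gamma_i-\gamma_{i+1})
 =\sum_{i=0}^I\sum_{m\ne0}\psi_{i,m},\qquad
 \psi_{i,m}=A_{i,m}\,\ee(m\cdot\Phi_i),
\end{equation}
where $A_{I,m}=H_I\hat\phi(r_Im)$ and, for $i<I$,
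\[ A_{i,m}=H_i\bigl(\hat\phi(r_im)-\hat\phi(r_{i+1}m)\,
   \ee(m\cdot(\Phi_{i+1}-\Phi_i))\bigr). \]
The phase in the last formula is $O(r_i|m|)$, its gradient is
$O(r_i|m|/\ell_i)$, and $\hat\phi$ is a Schwartz function. Therefore, for
all $q\ge0$,
\begin{equation}\label{eq:amp}
|\nabla^qA_{i,m}|\lesssim_q\kappa(r_i|m|)\lambda_i^{-q},\qquad
\text{where }\kappa(t)=\min(t,t^{-20}).
\end{equation}

\subsection{Rational directions}\label{s:rational}

A term $\psi_{i,m}$ is seen by $U_f$ essentially only where the graph is
tangent to its wave fronts. We show that no convex function has many such
tangencies. From now on $s$ denotes a power of two, possibly less than
$1$, with $s\le L^2$. Put
\[ \mm_s=\{m\in\Z^3:L^2/(2s)<|m|\le L^2/s\},\qquad
   E_s=\{m/|m|:m\in\mm_s\}. \]

\begin{lemma}\label{l:thin}
Let $s,t\ge1$ and $j\ge i$, and assume that $j=I$ or
$\alpha_j\ge s^3\theta$. Fix a vector $v\ne0$ and a point
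$z\notin\Sigma_i\cup\dots\cup\Sigma_I$. Condition on all matrices of
levels other than $j$. Then the unit vector $u$ in the direction of
$J_i(z)^{-T}v$ satisfies
\[ \Pr[\,\dist(u,E_s)\le t\theta\,]\lesssim t^2s^{-3}. \]
\end{lemma}

\begin{proof}
We may assume $t\le s^{3/2}$. Put $\alpha_I=1$, and let $B$ be the matrix
of level $j$ at $z$. If $u$ is within $\eta$ of a unit vector $u_0$, then
$J_i(z)^Tu_0$ is within $2\eta$ of the line $\R v$. This has probability
$O(\eta^2/\alpha_j^2)$. Indeed, for $j<I$ the coordinates of $B^Tu_0$ are
independent, of size $O(\alpha_j)$, and have densities $O(1/\alpha_j)$.
For $j=I$, the vector $B^Tu_0$ is uniform on the unit sphere, and the
other levels add only $O(1/L)$.

If $j=I$, we finish by using $|E_s|\lesssim L^6s^{-3}$ and
$L^6\theta^2=1$. Otherwise $u$ ranges over a cap of radius $O(\alpha_j)$,
and $t\theta\le\alpha_j$. So the relevant $m$ lie in a cylinder centered
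at the origin of volume $O(\alpha_j^2L^6s^{-3})$. If its integer points
span $\R^3$, Blichfeldt's inequality bounds their number and we finish as
before. If not, their directions lie on one great circle. The relevant
part of its $t\theta$-neighborhood is covered by $O(\alpha_j/(t\theta))$
caps of radius $O(t\theta)$. The probability is then
$O(t\theta/\alpha_j)=O(ts^{-3})$.
\end{proof}

The following notation depends on $f\in\ff$ and on a level $i$, and we
write $k=k_i$. Call $x$ \emph{clear} if $z_f(x)$ lies in $\Omega$ at
distance more than $L$ from $\Sigma_i\cup\dots\cup\Sigma_I$. For clear
$x$, let $u(x)$ be the unit vector in the direction of
$J_i(z_f(x))^{-T}(\nabla f(x),-1)$, and for $\tau>0$ let
\[ N_{s,\tau}(x)=\bigl|\{m\in\mm_s:|m\times u(x)|\le\tau/L\}\bigr|. \]
For other $x$ we put $N_{s,\tau}(x)=0$. The set where the graph bends
noticeably is
\[ V_s=\{x:\Delta_f(x,5\lambda_i)>s^{0.8}\theta\}. \]

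The next lemma is the net argument of the proof. What matters is that the
exponent $1.08$ exceeds $1$.

\begin{lemma}\label{l:select}
The matrices can be chosen so that for all $f\in\ff$, all $i$, all
$s\ge1$ and all $\tau>0$,
\begin{align}
\sigma\{N_{s,\tau}\ge1\}&\lesssim\tau^2s^{-1}+k^4s^{-1.08},\label{eq:sel1}\\
\sigma(V_s\cap\{N_{s,\tau}\ge1\})&\lesssim(1+\tau)^2k^4s^{-1.08}.\label{eq:sel2}
\end{align}
\end{lemma}

\begin{proof}
By monotonicity, it suffices to treat powers of two $\tau\in[1/s,2L^3]$.
This leaves $O(\log^3L)$ triples $(i,s,\tau)$. Fix one of them and put
\[ \eta=s^{1.1}\delta<L,\qquad \rho=10s^{0.3}\lambda_i<R/2. \]
Let $j\ge i$ be the smallest level allowed in Lemma~\ref{l:thin}. If $j>i$
then $2^j\le2s^4$, so in all cases $k_j^4\lesssim k^4s^{0.02}$.

If $f$ has a clear point, then $|f(0)|\le6R$, and we can choose
$g\in\nn_\eta$ within $\eta$ of $f$. Put $d(x)=\Delta_g(x,2\rho)/\theta$.
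Lemma~\ref{l:osc} gives
\begin{equation}\label{eq:d}
\int d(x)\,d\sigma(x)\lesssim ks^{0.3}.
\end{equation}
Let $x\in D$, let $p$ be a subgradient of $f$ at a point $x'$ with
$|x'-x|\le\rho$, and let $v$ be a unit vector. Then
\[ p\cdot v\le\frac{f(x'+\rho v)-f(x')}\rho
   \le\nabla g(x)\cdot v+d(x)\theta+\frac{2\eta}\rho. \]
Hence $|p-\nabla g(x)|\le(d(x)+s^{0.8}/5)\theta$. In particular,
$V_s\cap D$ is contained in $V'=\{d>0.3s^{0.8}\}$, and
$\sigma(V')\lesssim ks^{-0.5}$ by~\eqref{eq:d}.

Suppose that $N_{s,\tau}(x)\ge1$. Then $\dist(u(x),E_s)\le3\tau s\theta$.
Since $x$ is clear and $\eta<L$, we have $J_i(z_f(x))=J_i(z_g(x))$. So $x$
belongs to the set $S$ of those points for which the direction of
$J_i(z_g(x))^{-T}(\nabla g(x),-1)$ is defined and lies within
$C(\tau s+s^{0.8}+d(x))\theta$ of $E_s$. The sets $S$ and $V'$ depend on
$g$ but not on $f$.

Fix $g$, and condition on all levels other than $j$. By
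Lemma~\ref{l:thin} and the inequality $\min(1,a^2)\le a$,
\[ \Pr[x\in S]\lesssim\tau^2s^{-1}+s^{-1.4}+d(x)s^{-1.5}. \]
Together with~\eqref{eq:d}, this gives
\[ \E\sigma(S)\lesssim\tau^2s^{-1}+ks^{-1.2},\qquad
   \E\sigma(S\cap V')\lesssim k\tau^2s^{-1.5}+ks^{-1.2}. \]
Split each of these two sets according to the cell of level $j$ that
contains $z_g(x)$. The measures of the parts are independent, and they are
at most $b=O(\ell_j^2/R^2)$. We apply~\eqref{eq:chernoff} with
$a=C'R/\eta=C'L^6s^{-1.1}$. Then
\[ ba\lesssim k_j^4s^{-1.1}\lesssim k^4s^{-1.08}. \]
By~\eqref{eq:net}, and since $R/\eta\ge L^3$, a large constant $C'$ allows
a union bound over all $g$, all triples, and the eight coordinate systems.
\end{proof}

We fix such matrices for the rest of the proof. To take multiplicities
into account, define for $\rho\ge L$ and clear $x$
\[ P_{m,\rho}(x)=(1+\rho|m\times u(x)|)^{-20},\qquad
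   \Pi_{s,\rho}(x)=s\sum_{m\in\mm_s}P_{m,\rho}(x). \]
Both functions are $0$ at other points.

\begin{lemma}\label{l:mult}
For $s\ge1$,
\[ \int\Pi_{s,\rho}\,d\sigma\lesssim(L/\rho)^2+k^4s^{-10\eps},\qquad
   \int_{V_s}\Pi_{s,\rho}\,d\sigma\lesssim k^4s^{-10\eps}. \]
For $s<1$, we have $\int\Pi_{s,\rho}\,d\sigma\lesssim k^4s^{-2}$.
\end{lemma}

\begin{proof}
Let $s\ge1$. We claim that for $w\ge1$,
\begin{equation}\label{eq:tail}
\sigma\{N_{s,\tau}\ge w\}\lesssim
 (1+\tau)^7(\tau^2s^{-1}+k^4s^{-1.08})\,w^{-1.02}.
\end{equation}
Let $C$ be a large constant. If $w\le C(1+\tau)^6$, the claim follows
from~\eqref{eq:sel1}. Suppose that $w$ is larger and $N_{s,\tau}(x)\ge w$.
Then $w\lesssim L^6$, so $\tau/L$ is small. The counted vectors lie in a
box with half-sides $L^2/s$, $\tau/L$, $\tau/L$, whose long axis is $u(x)$.
Its volume is at most $8\tau^2$, so by Blichfeldt's inequality the vectors
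are coplanar.

Cut the box into $w_1\times w_2\times w_2$ equal boxes, where
$w_1=\lfloor cw^{0.95}\rfloor$ and $w_2=\lfloor w^{0.05}\rfloor$. A plane
meets $O(w_1w_2)$ of them. If $c$ is a small constant, two of the vectors
therefore share a box. Their difference $m\ne0$ satisfies
\[ |m\cdot u(x)|\lesssim L^2/(sw^{0.95}),\qquad
   |m\times u(x)|\le\tau'/L,\quad\text{where }\tau'=O(\tau w^{-0.05}). \]
As $\tau'/L$ is small, $|m|\le2|m\cdot u(x)|$. Thus $N_{s',\tau'}(x)\ge1$
for some $s'\gtrsim sw^{0.95}$. Summing~\eqref{eq:sel1} over these $s'$
gives
\[ \sigma\{N_{s,\tau}\ge w\}\lesssim
   \tau^2s^{-1}w^{-1.05}+k^4s^{-1.08}w^{-1.026}, \]
which proves~\eqref{eq:tail}.

Summing~\eqref{eq:tail} over the integers $w\ge1$, we get
\begin{equation}\label{eq:mean}
\int N_{s,\tau}\,d\sigma\lesssim(1+\tau)^7(\tau^2s^{-1}+k^4s^{-1.08}).
\end{equation}
On $V_s$ we use~\eqref{eq:sel2} for $w\le s^{0.05}$ and~\eqref{eq:tail}
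for larger $w$. This gives
\[ \int_{V_s}N_{s,\tau}\,d\sigma\lesssim(1+\tau)^9k^4s^{-1.001}. \]
For $s<1$, cut the ball of radius $L^2/s$ into $O(s^{-3})$ parts of
diameter at most $L^2$, and take differences within each part. We obtain
$N_{s,\tau}\lesssim s^{-3}(1+\sum_{s'\ge1}N_{s',2\tau})$.
By~\eqref{eq:mean}, the integral of this is $O((1+\tau)^9k^4s^{-3})$.
All three assertions now follow from
\[ \Pi_{s,\rho}\lesssim s\sum_{q\ge0}2^{-20q}N_{s,\,2^qL/\rho}.\qedhere \]
\end{proof}

\subsection{The measure near a convex surface}

We compare $\nu$ with volume by estimating Fourier terms, as in Hlawka's
method for lattice points~\cite{Hl}. A \emph{bump of radius $\rho$ at
$a\in\R^2$} is a smooth function $b(x,y)$ that vanishes for $|x-a|\ge\rho$
and whose derivatives of order $q\ge0$ are $O_q(\rho^{-2-q})$.

\begin{lemma}\label{l:bump}
Fix $f$, $i$ and $m\ne0$, and write $\kappa=\kappa(r_i|m|)$. Let $b$ be a
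bump of radius $\rho\in[L,\lambda_i]$ at $a$. Let $h$ be an affine
function with
\[ |\nabla h|\le2,\qquad |h(a)-f(a)|\le20\lambda_i,\qquad
   |\nabla h-\nabla f(a)|\le1/(\rho|m|). \]
Then
\begin{align}
\Bigl|\int_{\R^2}(b\psi_{i,m})(x,h(x))\,dx\Bigr|
  &\lesssim\kappa P_{m,\rho}(a),\label{eq:surf}\\
\Bigl|\int_{U_h}b\psi_{i,m}\Bigr|
  &\lesssim\frac\kappa{|m|}\bigl(P_{m,\rho}(a)+(L|m|)^{-20}\bigr).\label{eq:solid}
\end{align}
\end{lemma}

\begin{proof}
Use the coordinates $x$ and $y'=y-h(x)$. Suppose that $bA_{i,m}$ is nonzero
somewhere in the region $|y'|\le\rho$. Then the ball of radius
$30\lambda_i$ around $z_f(a)$ meets the support of $H_i$. So $a$ is clear
and $\Phi_i$ is affine on this ball. There the phase $m\cdot\Phi_i$ has a
constant gradient $(\xi',\xi_3)\in\R^2\times\R$, and
\[ |\xi'|+|\xi_3|\asymp|m|,\qquad
   1+\rho|\xi'|\asymp1+\rho|m\times u(a)|. \]
Integration by parts in $x$, with~\eqref{eq:amp}, gives~\eqref{eq:surf}.

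For~\eqref{eq:solid}, split the integrand smoothly into a part with
$0\le y'\le\rho$ and a part with $y'\ge\rho/2$. Integration by parts in
$x$, and at most once in $y'$, bounds the first part by a constant times
\[ \kappa\min(\rho,1/|\xi_3|)(1+\rho|\xi'|)^{-21}
   \lesssim\kappa|m|^{-1}P_{m,\rho}(a). \]
The second part has a smooth compactly supported amplitude, whose $q$-th
derivatives have $L^1$-norm $O_q(\kappa RL^{-q})$. On its support the phase
is locally affine with gradient of order $|m|$. Thirty integrations by
parts give $O(\kappa R(L|m|)^{-30})$, which is enough.
\end{proof}

Let $S_t(f)=\{(x,y):|y-f(x)|\le t\delta\}$. Let $Z_j$ be the set of points
within distance $300\lambda_{j'}$ of $\Sigma_{j'}$ for some $j'\ge j$.

\begin{lemma}\label{l:measure}
For all $f\in\ff$, $t\ge1$ and $0\le j\le I$,
\begin{align}
|\nu(U_f)-\vol(U_f\cap\Omega)|&\lesssim L^6,\label{eq:close}\\
\nu(S_t(f))&\lesssim tL^6,\label{eq:layer}\\
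\nu(S_t(f)\cap Z_j)&\lesssim(t/k_j+\log2t)L^6.\label{eq:zone}
\end{align}
\end{lemma}

\begin{proof}
\emph{Giving up a thin layer.}
Let $\omega$ be a smooth probability density supported in the unit disc,
and let $\omega_\rho(x)=\rho^{-2}\omega(x/\rho)$. Let $h_a^-$ be the
tangent of $f$ at $a$, and let $h_a^+=h_a^-+L\Delta_f(a,L)$. Define
\[ F_f^\pm(x,y)=\int\omega_L(x-a)\,\one[y\ge h_a^\pm(x)]\,da. \]
Within distance $L$ of $a$ we have $h_a^-\le f\le h_a^+$. By
Lemma~\ref{l:osc},
\begin{equation}\label{eq:sandwich}
F_f^+\le\one_{U_f}\le F_f^-,\qquad
\int_\Omega(F_f^--F_f^+)\lesssim L^2R=L^6.
\end{equation}
So~\eqref{eq:close} follows once we show, for $F=F_f^\pm$, that
\begin{equation}\label{eq:F}
\Bigl|\int F(\nu-\one_\Omega)\Bigr|\lesssim L^6.
\end{equation}

\emph{One Fourier term.}
Fix $i$ and $m\in\mm_s$. Write $\lambda=\lambda_i$, $\psi=\psi_{i,m}$,
$\kappa=\kappa(r_i|m|)$ and $h_a=h_a^\pm$. We claim that
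\begin{equation}\label{eq:term}
\Bigl|\int F\psi\Bigr|\lesssim\frac{\kappa R^2}{|m|}
 \int\Bigl(P_{m,\lambda}+(ks^{-0.2}+\one_{V_s})P_{m,L}+(L|m|)^{-20}\Bigr)d\sigma.
\end{equation}
For $s<1$, this follows from~\eqref{eq:solid} applied to each $h_a$ with
$\rho=L$. For $s\ge1$, write
\[ \int F\psi=\iint\Bigl(\int_{U_{h_a}}
   \omega_\lambda(x-a')\,\omega_L(x-a)\,\psi\Bigr)da\,da'. \]
Only pairs $a,a'\in D$ with $|a-a'|\le2\lambda$ contribute. Call $a'$
\emph{flat} if $\Delta_f(a',3\lambda)\le s^{0.8}\theta$. If $a'$ is not
flat, then $a\in V_s$. The product of the two densities is $\lambda^{-2}$
times a bump of radius $L$ at $a$. By~\eqref{eq:solid}, these pairs
contribute the term $\one_{V_s}P_{m,L}$ and the last term
of~\eqref{eq:term}.

If $a'$ is flat, we replace $h_a$ by $h=h_{a'}^-$. The integration over $a$
then removes $\omega_L$, and~\eqref{eq:solid} with $\rho=\lambda$ gives the
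term $P_{m,\lambda}$ and the last term. For a fixed pair $a,a'$, the error
made by this replacement is
\[ \int_0^1\!\!\int\omega_\lambda(x-a')\,\omega_L(x-a)\,(h-h_a)(x)\,
   \psi\bigl(x,h_a(x)+v(h-h_a)(x)\bigr)\,dx\,dv. \]
By flatness, $|\nabla(h-h_a)|\le s^{0.8}\theta\le1/(L|m|)$, and on the
support of the integrand
\[ |h-h_a|\lesssim\lambda s^{0.8}\theta\le ks^{-0.2}/|m|. \]
So~\eqref{eq:surf} with $\rho=L$ bounds the error by
$O(\lambda^{-2}ks^{-0.2}|m|^{-1}\kappa P_{m,L}(a))$. Integration over the
pairs proves~\eqref{eq:term}.

\emph{Summation.}
For $m\in\mm_s$ we have $R^2/|m|\le2sL^6$ and $\kappa\asymp\kappa(2^i/s)$.
The last term of~\eqref{eq:term} contributes $O(1)$ per level. By
Lemma~\ref{l:mult}, the other terms of level $i$ contribute at most a
constant times
\[ L^6\sum_{s\ge1}\kappa(2^i/s)\bigl(k_i^{-2}+k_i^5s^{-10\eps}\bigr)
   +L^6\sum_{s<1}\kappa(2^i/s)\,k_i^5s^{-3}\ \lesssim\ L^6k_i^{-2}. \]
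Here we used $s^{-10\eps}=k_i^{-10}(2^i/s)^{10\eps}$. Since
$\sum_ik_i^{-2}=O(1)$, the expansion~\eqref{eq:fourier}
gives~\eqref{eq:F}, and hence~\eqref{eq:close}. Applying~\eqref{eq:close}
to $f\pm t\delta$ gives~\eqref{eq:layer}.

\emph{The layer near the walls.}
Take a smooth $Y$ with $\one_{Z_j}\le Y\le1$ that is supported within the
$400\lambda_{j'}$-neighborhoods of the walls $\Sigma_{j'}$, $j'\ge j$, and
has $q$-th derivatives $O_q(L^{-q})$. Such a $Y$ is obtained as one minus a
product of cutoffs. Put $G=F^-_{f-t\delta}-F^-_{f+t\delta}$.
By~\eqref{eq:sandwich} and~\eqref{eq:F}, the integral of
$|G-\one_{S_t(f)}|$ is $O(L^6)$, both for $\nu$ and for volume on $\Omega$.
Lemma~\ref{l:wall}, applied to the translates $f+v$ with $|v|\le t\delta$,
gives $\int_{\Omega\cap S_t(f)}Y\lesssim tL^6/k_j$.

It remains to bound $\int YG(\nu-\one_\Omega)$. We use the bumps
$Y\omega_L(x-a)$. For $s\le t$, we apply~\eqref{eq:solid} to the two
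functions $f\pm t\delta$. For $s>t$, we apply~\eqref{eq:surf} to $f+v$ and
integrate over $|v|\le t\delta$. By Lemma~\ref{l:mult}, the terms of level
$i$ with $m\in\mm_s$ and $s\ge1$ contribute at most a constant times
\[ L^6\min(1,t/s)\,\kappa(2^i/s)\bigl(1+(2^i/s)^{4\eps}\bigr). \]
Summing first over $i$ and then over $s$ gives $O(L^6\log2t)$. The terms
with $s<1$ and the remainders in~\eqref{eq:solid} contribute $O(L^6)$, as
before. This proves~\eqref{eq:zone}.
\end{proof}

\subsection{The random sample}

We split $\nu$ into \emph{pieces}. For each cell $Q\subseteq\Omega$ of
level $I$ and each $p\in\Z^3$, we take the piece
\begin{equation}\label{eq:piece}
\one_Q\sum_{i=0}^I(H_i-H_{i-1})\,\phi_{r_i}(\Phi_i-p).
\end{equation}
The remaining term $\one_\Omega-H_I$ of~\eqref{eq:nu} is cut into pieces by
a grid of unit cubes. Pieces of mass zero are discarded.

\begin{lemma}\label{l:piece}
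Every piece has mass at most $2$. A piece that is not supported in $Z_j$
has mass $1+O(1/L)$ and diameter $O(r_j)$.
\end{lemma}

\begin{proof}
The pieces of $\one_\Omega-H_I$ have mass at most $1$ and lie in every
$Z_j$. Let $z$ be in the support of~\eqref{eq:piece}. Since
$|\Phi_i-\Phi_I|=O(1)$ and $\Phi_I$ is an isometry on $Q$, the piece lies
within distance $O(1)$ of $z$. For each $i$, either $H_i$ vanishes on the
ball of radius $L$ around $z$, or $\Phi_i$ is affine on this ball with
determinant $1+O(1/L)$. In both cases the $i$-th summand has mass
\[ (1+O(1/L))(H_i-H_{i-1})(z)+O(1/\lambda_i). \]
The total mass is thus $H_I(z)+O(1/L)$. If $z\notin Z_j$, then $H_i=1$ on
the ball for all $i\ge j$. So only the levels $i\le j$ contribute, and
$|\Phi_j-p|\lesssim r_j$ on the piece.
\end{proof}

We treat the pieces independently. For a piece $\mu$ of mass $w$, we draw
$\lfloor w\rfloor$ or $\lceil w\rceil$ independent points from $\mu/w$, so
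that the expected number of points is $w$. Let $X$ be the set of all these
points, which are almost surely distinct, and put
\[ W(f)=|X\cap U_f|-\nu(U_f). \]

Suppose that $f,g\in\ff$ differ by at most $t\delta$ on $D$, where
$1\le t\le L^6$. Let $h=\one_{U_f}-\one_{U_g}$. Then $W(f)-W(g)$ is a sum
of independent centered variables bounded by $4$, one for each piece. The
variable of a piece $\mu$ has variance at most $2\mu(|h|)$. If $\mu$ has
mass $1+O(1/L)$ and $h$ is constant on it, the variance is only
$O(\mu(|h|)/L)$. If $\mu$ has diameter $O(r_j)$ and $h$ is not constant on
it, then $\mu$ lies in $S_{C2^j}(f)\cup S_{C2^j}(g)$. By
Lemma~\ref{l:piece}, the total variance is at most a constant times
\[ \nu(S_t(f)\cap Z_j)+\nu(S_t(f))/L+\nu(S_{C2^j}(f))+\nu(S_{C2^j}(g)). \]
We choose $j$ with $2^j\le t^{1/4}<2^{j+1}$, so that $j\le I$.
Lemma~\ref{l:measure} gives
\begin{equation}\label{eq:var}
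\operatorname{Var}(W(f)-W(g))\lesssim
 L^6\bigl(t/k_j+\log2t+t/L+2^j\bigr)\lesssim L^6t^{1-\eps/4}.
\end{equation}
For uniform points the corresponding bound would be $L^6t$. The factor
$t^{-\eps/4}$ is what removes the logarithm.

Let $T$ be the largest power of two not exceeding $L^6$. For
$t=1,2,4,\dots,T/2$, link every $f\in\nn_{t\delta}$ to some
$g\in\nn_{2t\delta}$ within distance $2t\delta$. By~\eqref{eq:net} there
are $\exp(O(L^6/t))$ such links. Bernstein's inequality and~\eqref{eq:var}
show that, for a sufficiently large constant $C$, a link violates
\[ |W(f)-W(g)|\le CL^6t^{-\eps/8} \]
with probability at most $2\exp(-cCL^6/t)$, where $c>0$ is absolute. The
net $\nn_{T\delta}$ has $O(1)$ members. For each of them $W$ has variance
$O(\nu(\R^3))=O(L^{12})$, and Chebyshev's inequality applies. So with
positive probability all these estimates hold in all eight coordinate
systems. As $\sum_tt^{-\eps/8}$ converges over the powers of two, we get
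$|W(f)|\lesssim L^6$ for every $f\in\nn_\delta$.

Finally, let $f\in\ff$ be arbitrary. We may assume $|f(0)|\le7R$, since a
vertical translation achieves this without changing $U_f\cap\Omega$. This
also covers the set $\R^3$. By approximating $f\pm\delta$, we find
$g_1,g_2\in\nn_\delta$ with $g_1\le f\le g_2\le g_1+4\delta$ on $D$.
Together with~\eqref{eq:close}, this yields
\[ \bigl||X\cap U_f|-\vol(U_f\cap\Omega)\bigr|\lesssim L^6. \]
By Section~\ref{s:graphs}, $\bigl||X\cap K|-\vol K\bigr|\lesssim L^6$ for
all convex $K\subseteq[0,R]^3$. In particular, the cube contains
$n+O(L^6)$ points of $X$. We keep these, add or delete $O(L^6)$ points to
have exactly $n$, and scale by $1/R$. Since $L^6=\sqrt n$,
Theorem~\ref{th:main} follows.\qed

\section{Proof of Theorem~\ref{th:plane}}\label{s:plane}

Here we use a single level of cells and no blur. Again $n$ is large.

\subsection{The construction}

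Put
\[ R=\sqrt n,\qquad \ell=\lceil n^{1/6}\log^{2/3}n\rceil,\qquad
   M=\lceil R/\ell\rceil. \]
Tile $[0,M\ell)^2$ by half-open squares $Q$ of side $\ell$. For each
square, let $\Lambda_Q$ be an independent, uniformly rotated copy of
$\Z^2$. Take $\Lambda_Q\cap Q$, and add or delete points so that $Q$
contains exactly $\ell^2$ of them.

As in Section~\ref{s:graphs}, it suffices to bound the error of an epigraph
$U_f$, where $f$ is convex and $1$-Lipschitz in one of four diagonal
coordinate systems. Only the squares that meet the graph contribute.

\subsection{One square}

For a unit vector $u$, let $d_{Q,q}(u)$ be the smallest angle between $u$
and a nonzero vector of $\Lambda_Q$ of length at most $q$. With $q$ running
over powers of two, put
\[ G_Q(u)=\sum_{1\le q\le\ell}\frac1q
   \min\Bigl(\ell,\frac1{q\,d_{Q,q}(u)}\Bigr). \]
Let $u_0$ be normal to a side of $Q$. If $P$ is the intersection of $Q$
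with a halfplane with normal $u$, we claim that
\begin{equation}\label{eq:poly}
\bigl||\Lambda_Q\cap P|-\vol P\bigr|\lesssim\log^2n+G_Q(u)+G_Q(u_0).
\end{equation}

Move the five defining lines of $P$ outward, or inward, by $1/\ell$. This
changes the area by $O(1)$. Convolving the resulting indicators with a
smooth even density $\phi_{1/\ell}$ of radius $1/\ell$ gives a majorant and
a minorant of $\one_P$. We apply Poisson summation and the divergence
theorem, and we collect the multiples of each primitive $m\in\Lambda_Q$.
The contribution of $m$ and of an edge with unit direction $v$ is
$O(1/|m|)$ times the integral along the edge of
\[ \sum_{j\ne0}\hat\phi(jm/\ell)\,\frac{\ee(jm\cdot z)}{2\pi\mathrm ij}. \]
This is a smoothed sawtooth function of $m\cdot z$. It has period $1$, mean
zero, and size $O(\min(1,(\ell/|m|)^3))$. So the contribution is at most a
constant times
\[ |m|^{-1}\min(\ell,1/|m\cdot v|)\,\min(1,(\ell/|m|)^3). \]
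The primitive vectors with $q/2<|m|\le q$ have directions separated by at
least $q^{-2}$. Apart from $O(1)$ of them, the $j$-th closest to the normal
of the edge has $|m\cdot v|\gtrsim j/q$. These vectors contribute
$O(\min(1,(\ell/q)^3)\log2q)$. The exceptional vectors give the terms of
$G_Q$ for $q\le\ell$, and $O(1)$ in total for $q>\ell$. Since $G_Q$ is
invariant under quarter turns, \eqref{eq:poly} follows.

In particular, we added or deleted $O(\log^2n+G_Q(u_0))$ points in $Q$.

\subsection{The squares along a convex curve}

Let $a_Q$ be the abscissa of the center of $Q$, and let $u_Q$ be the
normal of the right tangent of $f$ at $a_Q$. The set $U_f\cap Q$ lies
between two halfplane sections of $Q$ with normal $u_Q$, whose areas differ
by $O(\ell^2\Delta_f(a_Q,\ell))$. The graph meets $O(M)$ squares. The
intervals $[a_Q-\ell,a_Q+\ell]$ of these squares have bounded overlap, so
$\sum_Q\Delta_f(a_Q,\ell)=O(1)$. The total error is therefore at most a
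constant times
\begin{equation}\label{eq:total}
\ell^2+M\log^2n+\sum_Q\bigl(G_Q(u_Q)+G_Q(u_0)\bigr).
\end{equation}

Take an $\ell$-dense net of convex functions $g$, of size
$\exp(O(\sqrt M))$. For each $g$, order the $O(M)$ squares within distance
$\ell$ of its graph by $a_Q$. Let $\eta$ run over the numbers
$2^b/(q\ell)\le4$ with integers $b\ge0$. We claim that with positive
probability the following holds for all $g,q,\eta$: whenever directions
$u_Q$ in a fixed half-circle are assigned monotonically to these squares,
\begin{equation}\label{eq:chain}
|\{Q:d_{Q,q}(u_Q)\le\eta\}|\lesssim q^2\eta M+q\sqrt M.
\end{equation}

The proof is the usual block argument for increasing subsequences. We may
assume $q\le\sqrt M$. Put $\eta'=\max(\eta,1/(q\sqrt M))$ and
$p=\lceil\pi/\eta'\rceil$, so that $p\lesssim q\sqrt M\le M$. Divide the
squares into $p$ consecutive blocks of size $O(M/p)$, and the half-circle
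into $p$ equal arcs. A monotone assignment uses only pairs (block, arc) on
a monotone path of length less than $2p$, and there are at most $4^p$ such
paths. Each path involves $O(M)$ pairs (square, arc). For one such pair,
the probability that $d_{Q,q}\le\eta$ somewhere on the arc is
$O(q^2\eta')$. Different squares are independent. So~\eqref{eq:chernoff}
with $a=Cq\sqrt M$, and a union bound over the paths, the net, the
parameters and the coordinate systems, prove~\eqref{eq:chain}.

Both the normals $u_Q$ in~\eqref{eq:total} and the constant direction
$u_0$ are monotone assignments. Hence the sum in~\eqref{eq:total} is at
most a constant times
\[ \sum_q\sum_\eta\frac{q^2\eta M+q\sqrt M}{q^2\eta}
   \lesssim M\log^2n+\ell\sqrt M\log n. \]
Each of $\ell^2$, $M\log^2n$ and $\ell\sqrt M\log n$ is
$O(n^{1/3}\log^{4/3}n)$. We restrict to $[0,R]^2$, correct the number of
points, and rescale as before.\qed

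\end{document}
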